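\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cl}{\operatorname{cl}}

\title{Colored Graphs with Planar Jackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $(d+1)$-colored graphs on $n$ vertices in which every $3$-colored
subgraph represents a union of spheres. Chapuy and Perarnau asked for the exponent
$\beta_d$ of their growth $n^{\beta_d n}$, and proved that
$1/6\le\beta_d\le(d-2)/6$. We first show that the upper bound is attained in the
first two open cases, so that $\beta_4=1/3$ and $\beta_5=1/2$. We then solve the
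problem at large $d$, where neither bound is sharp: $\beta_d/d$ converges to
$(3-\sqrt3)/8$. The proofs rest on the counting of faces and connected components
of possibly disconnected jackets, objects which also appear in the $O(N)$ tensor model.
\end{abstract}

\noindent\emph{MSC(2020) classification:} 05C30 ; 05C10 ; 57Q15 ; 81T18.

\section{Introduction}

Regular edge-colored graphs are the Feynman graphs of random tensor models
\cite{GR,BGR}. They also encode gluings of simplices, a graph with $d+1$ colors and
$n$ vertices being dual to a $d$-dimensional complex with $n$ facets. Any three of
the colors define a closed surface, and much of what is known about these graphs
comes from applying Euler's relation to such surfaces.

A clear instance is the $O(N)$ model of Carrozza and Tanasa \cite{CT}. Their
\emph{jackets} are $3$-colored subgraphs, which are allowed to be disconnected. The
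degree of a Feynman graph is expressed through the genera of the jackets and
through their numbers $\delta_\ell$ of additional connected components. In the
quartic model, a graph is dominant precisely when all components are planar and
each pillow vertex splits a jacket.

The same surfaces enter the enumeration of triangulations, a subject driven by the
question of how many triangulated spheres there are \cite{DJ,Gromov,Riv}. If a
colored graph represents a manifold, then all of its $3$-colored subgraphs
represent unions of spheres. Chapuy and Perarnau \cite{CP} based their upper bounds
for manifolds on this property, and posed the problem of counting the graphs which
have it. Let $H_d(n)$ be the number of such bipartite $(d+1)$-colored graphs on $n$
labeled vertices, with $n$ even. The problem is to determine
\begin{equation}\label{beta}
\beta_d:=\limsup_{n\to\infty}\frac{\log\big(H_d(n)/n!\big)}{n\log n}\,.
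\end{equation}
It is proved in \cite{CP} that, for all $d\ge3$,
\begin{equation}\label{CPbound}
\frac16\le\beta_d\le\frac{d-2}{6}\,.
\end{equation}
To our knowledge these bounds have not been improved. They leave every $\beta_d$
with $d\ge4$ undetermined, and do not decide whether $\beta_d$ is bounded.

\medskip

We prove here that
\begin{equation}\label{main}
\boxed{\;\beta_4=\frac13\,,\qquad \beta_5=\frac12\,,\qquad
\lim_{d\to\infty}\frac{\beta_d}{d}=\frac{3-\sqrt3}{8}=0.15849\ldots\;}
\end{equation}
For an individual $d\ge6$ we do not obtain the exact value. We do obtain the lower
bound $\beta_d\ge\frac{3-\sqrt3}{8}(d+1)-\frac12$, which is close to the upper
bound $\frac16(d+1)-\frac12$ in \eqref{CPbound}.

Our approach is to follow how each jacket splits into
components. For the lower bounds we assemble pillows in such a way that each of
them splits every jacket containing its color. Each jacket is then melonic, while
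the graph as a whole is very far from a tree. For the upper bound we show that,
when there are many colors, every graph with planar jackets nearly obeys an
inequality which holds in forests: there are at least as many vertices of degree
one as of degree three. This explains the constant in \eqref{main}. It equals
$q/4$, where
\begin{equation}\label{defq}
q:=\frac{3-\sqrt3}{2}
\end{equation}
is the solution in $(0,1)$ of $3q(1-q)^2=q^3$.

\medskip

Section \ref{sec:general} fixes the definitions and establishes two lemmas on a
single jacket. Section \ref{sec:lower} contains the constructions, first for at
most six colors and then for any number of them. The matching upper bound at large
$d$ is proved in section \ref{sec:upper}, which ends with a comparison to the
number of manifolds.

\section{General setting and jacket inequalities}\label{sec:general}

Throughout, $D:=d+1\ge4$ and $[k]:=\{1,\dots,k\}$. The constants implied by
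$O(\cdot)$ may depend on $D$ and on other fixed parameters, but not on the size of
the graph.

A \emph{$D$-colored graph} $\cG$ on $[n]$ is a family of $D$ perfect matchings of
$[n]$, one for each color in $[D]$. Edges of different colors may be parallel. An
\emph{$ij$-face} is a cycle formed by the edges of two colors $i\ne j$. A
\emph{triple} is a set of three colors.

\begin{definition}
For a triple $T$, the \emph{jacket} $J_T$ is the subgraph of $\cG$ formed by the
edges with colors in $T$.\footnote{This extends the usage of \cite{CT}. Elsewhere
the components of $J_T$ are called $3$-bubbles or $3$-residues.} Gluing a disk
along each of its faces gives a closed surface. We call $J_T$ \emph{planar} if
every component of this surface is a sphere.
\end{definition}

Thus $H_d(n)$ counts the bipartite $D$-colored graphs on $[n]$ whose jackets are
all planar. We write $\widetilde H_d(n)\ge H_d(n)$ for the same count without the
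bipartite condition, as is natural for $O(N)$ models. A planar jacket is itself
always bipartite, because its faces have even length.

Suppose now that the edges of $\cG$ are divided into \emph{known} and
\emph{unknown} ones. For a jacket $J_T$ we introduce three quantities.
\begin{itemize}
\item For $\ell\in T$, $\delta_\ell(T)$ is the increase in the number of
connected components of $J_T$ when its unknown edges of color $\ell$ are deleted.
\item $n_k(T)$ is the number of vertices incident to exactly $k$ unknown edges of
$J_T$.
\item $e(T)$ is the number of exceptional faces of $J_T$. A face is
\emph{exceptional} if its unknown edges form a single non-empty path, or the whole
face.
\end{itemize}

The number $\delta_\ell$ measures the cost of completing the color $\ell$. When no
edge of that color is known, this is a lemma of \cite{CP}, whose argument we adapt.

\begin{lemma}\label{completion}
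Let $T=\{i,j,\ell\}$. Fix all edges of colors $i$ and $j$, the known edges of
color $\ell$, and an integer $\delta$. There are at most $4^n n^{\delta}$ ways to
place the unknown edges of color $\ell$ so that $J_T$ is planar and
$\delta_\ell(T)=\delta$.
\end{lemma}
\begin{proof}
Consider the multigraph whose nodes are the $ij$-faces and whose edges are the
edges of color $\ell$. Take a maximal forest of known edges and extend it to a
maximal forest. This adds exactly $\delta$ unknown edges. The forest is determined
by the set of vertices of $\cG$ which it covers, and by the pairing of the
$2\delta$ ends of its unknown edges. This leaves at most $2^n n^\delta$
possibilities.

In each sphere, the $ij$-disks and the edges of the forest form a tree of disks,
whose complement is an open disk. The cyclic order along the boundary of the latter
is determined by the data, since an $\ell$-edge has the $i$-edges on one side and
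the $j$-edges on the other. The remaining $\ell$-edges are disjoint arcs in these
open disks. They form non-crossing matchings, for which there are at most $2^n$
possibilities in total.
\end{proof}

\begin{lemma}\label{jacket}
If $J_T$ is planar then, omitting $T$ from the notation:
\begin{enumerate}[(i)]
\item $n_3\le n_1+2e$;
\item $\sum_{\ell\in T}\delta_\ell\le\frac12(n_1+n_2+n_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the quantities are additive over the components of $J_T$, and vanish on a
component without unknown edges. We may therefore assume that $J_T$ is connected
and has an unknown edge. Let $\epsilon(x)=\pm1$ be a bipartition of its vertices.

Call a vertex \emph{active} if it meets an unknown edge of $J_T$. Call
\emph{blocks} the components left when all unknown edges are deleted from $J_T$,
and let $K$ be their number. Every block contains an active vertex. For a block $B$
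and any $\ell\in T$, the known $\ell$-edges pair vertices of opposite signs in $B$.
Hence $\epsilon(B):=\sum_{x\in B}\epsilon(x)$ equals the sum of $\epsilon(x)$ over
those $x\in B$ whose $\ell$-edge is unknown.

Suppose that $B$ has only one active vertex $x$. A color which is unknown at $x$
gives $\epsilon(B)\neq0$. All three colors must then be unknown at $x$, so that
$B=\{x\}$. There are thus $n_3$ singleton blocks, and every other block contains at
least two of the remaining $n_1+n_2$ active vertices. It follows that
\begin{equation}\label{blocks}
K\le n_3+\tfrac12(n_1+n_2)\,.
\end{equation}

(i) There are $u=\frac12(n_1+2n_2+3n_3)$ unknown edges. Let $F$ be the number of
faces containing one. Such a face, if it is not exceptional, has at least four
corners at which a known edge meets an unknown one. There are $2(n_1+n_2)$ corners
of this kind, so $F\le\frac12(n_1+n_2)+e$. By planar duality, $K-1$ is the cycle
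rank of the graph formed by the duals of the unknown edges. This graph has $u$
edges and $F$ vertices, and therefore
\[
K\ge u-F\ge\tfrac12 n_2+\tfrac32 n_3-e\,.
\]
Comparison with \eqref{blocks} gives (i).

(ii) Let $Z_\ell$ be the space of real functions on the vertices which are constant
along every edge of $J_T$, except possibly the unknown edges of color $\ell$. Its
dimension is $\delta_\ell+1$. Suppose that $\sum_{\ell\in T} f_\ell=0$ with
$f_\ell\in Z_\ell$. Then $f_\ell$ is constant along all $\ell$-edges, because the
other two functions are, and so $f_\ell$ is constant. Hence $Z:=\sum_\ell Z_\ell$
has dimension $1+\sum_\ell\delta_\ell$.

The bilinear form $\langle f,g\rangle:=\sum_x\epsilon(x)f(x)g(x)$ vanishes on
$Z\times Z$. Indeed, if $f\in Z_\ell$ and $g\in Z_{\ell'}$, then $fg$ is constant
along the edges of a color in $T\setminus\{\ell,\ell'\}$, and the terms cancel in
pairs. Now $Z$ lies in the $K$-dimensional space of functions which are constant on
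blocks. On that space the form is diagonal, with entries $\epsilon(B)$, so its rank
$r$ is at least $n_3$. A totally isotropic subspace has dimension at most $K-r/2$.
Thus $\dim Z\le K-n_3/2$, and \eqref{blocks} gives (ii).
\end{proof}

\section{Pillow graphs, lower bounds}\label{sec:lower}

\subsection{From local rules to planar jackets}

A \emph{frame} on $[m]$ is a family $A$ of $D$ partial matchings of $[m]$, one for
each color. We view the matching of color $\ell$ as an involution $\tau_\ell$ which
fixes the unmatched points. The frame is \emph{admissible} if, for each triple $T$,
the multigraph $A_T$ formed by the edges with colors in $T$ is a forest.

Given a frame $A$ and a permutation $\sigma$ of $[m]$, the \emph{pillow graph}
$\cG(A,\sigma)$ has vertex set $[m]\times\{+,-\}$. Its edges of color $\ell$ join
$(x,+)$ to $(\sigma\tau_\ell(x),-)$. Two points joined by one edge give the pillow
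bubble, and the construction is a variant of the intermediate field description of
quartic models \cite{Gurau}. Doubled paths also underlie the lower bounds of
\cite{CP}.

\begin{lemma}\label{pillow}
If $A$ is admissible, all jackets of $\cG(A,\sigma)$ are planar. Each colored graph
arises from at most $2^m$ pairs $(A,\sigma)$ with $A$ admissible.
\end{lemma}
\begin{proof}
Fix $T$ and insert the edges of $A_T$ one at a time. At the start, $J_T$ consists
of $m$ spheres with two vertices each. An edge of color $\ell$ joins two different
trees, and its insertion exchanges the ends of two $\ell$-edges lying in the two
corresponding spheres. The result is connected, since each of these edges lies on a
cycle. Two pairs of faces merge, so the Euler characteristic is $2+2-2=2$. We
obtain a sphere again.

The colored graph determines the permutations $\sigma\tau_\ell$, and hence
$\pi:=\tau_1\tau_2$. The colors $1$ and $2$ form disjoint paths in $A$, and the
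points of each path form one cycle of $\pi$. So $\tau_1$ preserves every cycle of
$\pi$. As $\tau_1\pi\tau_1=\pi^{-1}$, it is determined on a cycle by one of its
values. The number of choices for $\tau_1$ is thus at most the product of the cycle
lengths, which is at most $2^m$. Finally $\tau_1$ determines $\sigma$, and then all
the $\tau_\ell$.
\end{proof}

To produce many admissible frames, we ask each point to select at most one outgoing
edge for each triple.

\begin{definition}
A \emph{rule} consists of a set $C\subset[D]$ of \emph{present} colors, and of a
choice $\phi(T)\in T\cap C$ for some of the triples $T$. For $\ell\in C$, its
\emph{link} $\Lambda_\ell$ is the graph on $[D]\setminus\{\ell\}$ whose edges are
the pairs $ij$ with $\phi(\{\ell,i,j\})=\ell$. A random rule is \emph{balanced} if
\[
\Prob(\ell\in C,\ \Lambda_\ell=\Lambda)=\Prob(\ell\in C,\ \Lambda_\ell=\Lambda^c)
\]
for every color $\ell$ and every graph $\Lambda$, where $\Lambda^c$ is the
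complementary graph.
\end{definition}

\begin{proposition}\label{rules}
If a balanced random rule on $D$ colors is given then, for all large even $n$,
\[
H_d(n)\ge n!\;2^{-O(n)}\,n^{\left(\frac14\E|C|-\frac12\right)n}\,.
\]
\end{proposition}
\begin{proof}
Let $n=2m$. Assign each rule of probability $P$ to $\lfloor Pm\rfloor$ points of
$[m]$, and the empty rule to the $O(1)$ remaining points. Let $X_{\ell,\Lambda}$ be
the set of points at which $\ell$ is present with link $\Lambda$. The sets
$X_{\ell,\Lambda}$ and $X_{\ell,\Lambda^c}$ are disjoint, and by balance we can
make their sizes equal by removing $O(1)$ points. Those which are not empty have
size at least $c_0m$, for some constant $c_0>0$.

For each $\ell$ and each unordered pair $\{\Lambda,\Lambda^c\}$, join these two
sets by an independent uniform perfect matching of color $\ell$. We obtain a random
frame $A$ with $\frac m2\E|C|-O(1)$ edges. The number of outcomes is a product of a
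bounded number of factorials, and is at least $2^{-O(m)}m^{m\E|C|/2}$.

Fix a triple $T$. The two ends of an edge of color $\ell\in T$ have complementary
links, so exactly one of them has $\phi(T)=\ell$. Orient the edge away from that
end. Every point of $A_T$ then has out-degree at most one. Consequently the cycles
of $A_T$ are directed and pairwise disjoint, and at most $\sqrt m$ of them are
longer than $\sqrt m$.

To count the others, follow the directed path from a point $x$, revealing one edge
at each step, until it stops or meets itself. During the first $\sqrt m$ steps,
each new endpoint is uniform among at least $c_0m-\sqrt m$ points. So for
$k\le\sqrt m$, the point $x$ lies on a cycle of length $k$ with probability
$O(1/m)$. The expected number of cycles of $A_T$ is therefore $O(\sqrt m)$.

By Markov's inequality, at least half of the outcomes have $O(\sqrt m)$ cycles in
all the $A_T$ together. Deleting one edge from each cycle gives an admissible
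frame, and a given frame is obtained from at most
$(Dm^2)^{O(\sqrt m)}\le 2^{O(m)}$ outcomes. By Lemma \ref{pillow},
\[
H_d(2m)\ge 2^{-O(m)}\,m!\;m^{m\E|C|/2}\,.
\]
Division by $(2m)!$ gives the result.
\end{proof}

\subsection{At most six colors}

\begin{proposition}\label{small}
One has $\beta_4=1/3$ and $\beta_5=1/2$.
\end{proposition}
\begin{proof}
Double each side of a triangle, and give the six edges distinct colors. Any three
of them form either a triangle, or a double edge with a pendant edge.\footnote{This
is the standard representation of the uniform matroid $U_{3,6}$ as a bicircular
matroid, see \cite{Matthews}.} In both cases they can be oriented so that each
vertex has one outgoing edge. Fix such an orientation for each triple.

For $D\le6$, keep $D$ of the edges. Each of the three vertices defines a rule: $C$
is the set of its incident colors, and $\phi(T)$ is its outgoing color for $T$. The
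two ends of the edge $\ell$ have complementary links, so the rule of a uniformly
chosen vertex is balanced. Since $\E|C|=2D/3$, Proposition \ref{rules} gives
$\beta_d\ge D/6-1/2=(d-2)/6$. This matches the upper bound in \eqref{CPbound}.
\end{proof}

\subsection{Any number of colors}

We now construct a balanced rule in which each color is present with the
probability $q$ of \eqref{defq}. Its links will be random graphs with independent
vertex types, in the sense of \cite{LS}. Set
\[
\gamma:=\frac4{\sqrt3}-2\approx0.309\,,\qquad
c:=\frac{\gamma}{1-\gamma}\approx0.448\,.
\]
All the random choices below are independent.

Each color is present with probability $q$, and each present color receives a
uniform sign. Two present colors of the same sign are always joined by an arc. Two
present colors of opposite signs are joined by an arc with probability $1-\gamma$.
Every arc receives a uniform direction.

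Consider a triple of present colors. Two of them have the same sign, so the triple
contains an arc. Call a color a \emph{tail} if an arc of the triple starts from it.
We choose $\phi(T)$ among the tails as follows.
\begin{enumerate}[(a)]
\item If there is one tail, it is chosen.
\item If there are two tails, each has probability $1/2$, with one exception. If
one tail points to both other colors, and these two have opposite signs, then it
has probability $(1-c)/2$ and the other tail has probability $(1+c)/2$.
\item If there are three tails, the arcs form a directed triangle. If all signs
agree, each color has probability $1/3$. Otherwise, the tail of the arc joining
equal signs has probability $c$, and the other two have probability $(1-c)/2$ each.
\end{enumerate}

For present colors $\ell$ and $i$, the \emph{type} $t(\ell,i)$ records whether
their signs agree, and whether there is an arc $\ell\to i$, an arc $i\to\ell$, or
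no arc. Let $\mathsf O$ be the set of the two types with $\ell\to i$, and let
$\mathsf R$ be the set of the three other possible types. Given that $\ell$ is
present, the probability that $i$ is present with a type in $\mathsf R$ is
\begin{equation}\label{massR}
q\Big(\frac12+\frac\gamma4\Big)=\frac q{\sqrt3}=1-q\,.
\end{equation}
Let $\mu$ be the law of a type conditioned to lie in $\mathsf R$. Let $w(s,t)$ be
the probability that $\ell$ is chosen in a triple $\{\ell,i,j\}$ of present colors,
given $t(\ell,i)=s$ and $t(\ell,j)=t$.

\begin{lemma}\label{weights}
One has $w=0$ on $\mathsf R\times\mathsf R$ and $w=1/2$ on
$\mathsf O\times\mathsf O$. Moreover, for every $s\in\mathsf O$,
\begin{equation}\label{mean}
\sum_{t\in\mathsf R}\mu(t)\,w(s,t)=\frac12\,.
\end{equation}
\end{lemma}
\begin{proof}
If both types are in $\mathsf R$, then $\ell$ is not a tail. Suppose that
$\ell\to i$ and $\ell\to j$. If $i$ and $j$ have the same sign, (b) gives $1/2$.
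Otherwise (a) and (b) give $\gamma+(1-\gamma)(1-c)/2=1/2$.

For \eqref{mean}, fix an arc $\ell\to i$ and a third present color $j$. For each
configuration without an arc $\ell\to j$, call \emph{excess} the probability of
choosing $\ell$, minus $1/2$. We must show that the excess averages to zero.

Suppose first that $\ell$ and $i$ have opposite signs. Then $j$ is joined to at
least one of them, so $\ell$ is not the only tail. The excess is $c/2$ if
$j\to\ell$ and $j\to i$. It is $-c/2$ if $j\to\ell$ and $i\to j$, and it vanishes
in all other cases. These two events have the same probability.

Suppose now that $\ell$ and $i$ have the same sign. Only three configurations have
a non-zero excess:
\[
\begin{array}{l|c|c}
 & \text{probability} & \text{excess}\\ \hline
\text{$j$ has the other sign and meets no arc} & \gamma^2/2 & 1/2\\
\text{$j$ has the same sign, directed triangle} & 1/8 & -1/6\\
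\text{$j$ has the other sign, directed triangle} & (1-\gamma)^2/8 & c-1/2
\end{array}
\]
Their total contribution is
\[
\frac{\gamma^2}4-\frac1{48}+\frac{(1-\gamma)(3\gamma-1)}{16}
=\frac1{16}\Big((\gamma+2)^2-\frac{16}3\Big)=0\,.\qedhere
\]
\end{proof}

It remains to treat the triples containing an absent color. For every present
$\ell$ and absent $j$, draw an auxiliary type $\theta(\ell,j)\in\mathsf R$ with law
$\mu$.
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item If no color of the triple is present, nothing is chosen. If exactly one is
present, it is chosen.
\item If exactly two are present and no arc joins them, each has probability $1/2$.
\item If $j$ is absent and $\ell\to i$, then $i$ is chosen with probability
$w\big(t(\ell,i),\theta(\ell,j)\big)$, and $\ell$ is chosen otherwise.
\end{enumerate}

\begin{proposition}\label{lower}
This random rule is balanced. Consequently, for all $d\ge3$,
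\[
\beta_d\ge\frac{3-\sqrt3}{8}\,(d+1)-\frac12\,.
\]
\end{proposition}
\begin{proof}
Condition on $\ell$ being present, and on its sign. Let
$\overline{\mathsf R}=\{\bar t: t\in\mathsf R\}$ be a second copy of $\mathsf R$.
Give each color $i\ne\ell$ the label $t(\ell,i)$ if it is present, and the label
$\overline{\theta(\ell,i)}$ if it is absent. These labels are independent and
identically distributed. Let $\iota$ be the involution which fixes $\mathsf O$
pointwise and exchanges $t$ with $\bar t$. By \eqref{massR}, $\iota$ preserves the
law of a label.

Condition also on the labels. The choice in $\{\ell,i,j\}$ then depends only on its
own random draw, on the arc between $i$ and $j$ if both are present, and on
$\theta(i,j)$ or $\theta(j,i)$ if only one is. The edges $ij$ of $\Lambda_\ell$
therefore occur independently. Their probabilities, as functions of the two labels,
are
\[
\begin{array}{c|ccc}
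 & s'\in\mathsf O & t'\in\mathsf R & \bar t'\in\overline{\mathsf R}\\ \hline
s\in\mathsf O & 1/2 & w(s,t') & 1-w(s,t')\\
t\in\mathsf R & w(s',t) & 0 & 1/2\\
\bar t\in\overline{\mathsf R} & 1-w(s',t) & 1/2 & 1
\end{array}
\]
The entries come from Lemma \ref{weights}, (d) and (f). For a pair in
$\mathsf R\times\overline{\mathsf R}$, with $i$ present, we use (e) if no arc joins
$i$ and $\ell$, and we use (f) together with \eqref{mean} if $i\to\ell$.

Applying $\iota$ to both labels replaces each entry $P$ of this table by $1-P$.
Hence $\Lambda_\ell$ and $\Lambda_\ell^c$ have the same law. Since $\E|C|=qD$, the
bound follows from Proposition \ref{rules}.
\end{proof}

\section{General graphs: large $d$ behaviour}\label{sec:upper}

Lemma \ref{jacket} is useful only if few faces are exceptional. We show that this
can be arranged by revealing a small amount of information about the graph.

\subsection{Removing the exceptional faces}

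Fix $\eta\in(0,1)$ and let $L:=\lceil1/\eta\rceil$. A face is \emph{short} if it
has at most $L$ vertices. A \emph{chord} is a pair of distinct vertices lying on a
common short face. Each vertex belongs to at most $LD^2$ chords.

\begin{definition}
A \emph{seed} is a set $S$ of edges and chords of $\cG$. Its \emph{closure}
$\cl(S)$ is the smallest set of edges of $\cG$ with two properties. It contains the
edges of $S$. It also contains every edge whose ends are joined by a path of length
at most $L$ made of chords of $S$ and edges of $\cl(S)$.
\end{definition}

The recovery of edges from short paths is the idea behind the combinatorial cost of
\cite{Elek}. The next proof enlarges a seed by random sprinkling, a device from
percolation theory \cite{AKS}. It makes no use of planarity.

\begin{lemma}\label{seed}
There is a $D_0(\eta)$ with the following property. Every $D$-colored graph on
$[n]$ with $D\ge D_0(\eta)$ has a seed $S$ with $|S|\le\eta Dn$ such that, when the
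known edges are those of $\cl(S)$, at most $4\eta D^2n$ faces are exceptional.
\end{lemma}
\begin{proof}
Choose $S$ so as to maximize $|\cl(S)|-L|S|$. Comparison with the empty seed gives
$L|S|\le Dn/2$, hence $|S|\le\eta Dn$. By maximality, every seed $S'$ satisfies
\begin{equation}\label{gain}
|\cl(S\cup S')|-|\cl(S)|\le L|S'|\,.
\end{equation}
In particular, at most $L$ unknown edges join any two vertices. We assume that more
than $4\eta D^2n$ faces are exceptional, and we construct a seed $S'$ violating
\eqref{gain}.

\smallskip\noindent\emph{Step 1: heavy and light pairs.}
For a color $i$ and vertices $x\neq y$, let
\[
f_i(x,y):=\frac1D\,\#\{j\ne i:\ x\text{ and }y\text{ lie on a common short
$ij$-face}\}\,.
\]
This is symmetric in $x$ and $y$, and $\sum_y f_i(x,y)\le L$. Define a decreasing
sequence $b_k$, depending only on $\eta$, by
\[
b_0:=1\,,\qquad \varepsilon_k:=\frac{\eta\, b_k}{25L^2}\,,\qquad
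b_{k+1}:=\frac{\eta\,\varepsilon_k^L}{4L}\,.
\]
We take $D_0:=L^2/(\eta\, b_{L^2})$. The sum of all the $f_i(x,y)$ is at most
$LDn$. So there is a $k<L^2$ for which the values lying in $[b_{k+1},b_k)$ sum to
at most $Dn/L\le\eta Dn$. Write $b=b_k$, $b'=b_{k+1}$ and
$\varepsilon=\varepsilon_k$. Call a pair $xy$ \emph{$i$-heavy} if $f_i(x,y)\ge b$,
and \emph{$i$-light} if $f_i(x,y)<b'$. Heavy pairs are chords, and a vertex belongs
to at most $L/b$ pairs which are $i$-heavy.

For each exceptional face, denote its colors by $i<j$. Discard the face if one of
the following holds.
\begin{itemize}
\item It is not short. This concerns at most $D^2n/L\le\eta D^2n$ faces.
\item It is short, and two of its vertices form a pair which is neither $i$-heavy
nor $i$-light. This concerns at most $\eta D^2n$ faces, by the choice of $k$.
\item It has an unknown $j$-edge whose ends form an $i$-heavy pair. This concerns
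at most $Dn\cdot(L/b)\cdot L\le\eta D^2n$ faces.
\end{itemize}
At least $\eta D^2n$ exceptional faces remain.

\smallskip\noindent\emph{Step 2: a random seed.}
Mark each vertex and each color independently with probability $\varepsilon$. Let
$S'$ consist of the edges of the marked colors, the edges at marked vertices, and
the pairs which contain a marked vertex and are $i$-heavy for some $i$. Then
\begin{equation}\label{cost}
L\,\E|S'|\le L\varepsilon Dn\Big(\frac12+1+\frac Lb\Big)
\le\frac{3L^2\varepsilon}{b}\,Dn=\frac{3}{25}\,\eta Dn\,.
\end{equation}

\smallskip\noindent\emph{Step 3: certificates.}
We claim that each remaining face, with colors $i<j$, has an unknown $i$-edge $uv$
and a set $Y$ of at most $L-2$ of its other vertices, such that:
\begin{enumerate}[(i)]
\item $uy$ is $i$-light for every $y\in Y$;
\item if the color $j$ and all vertices of $Y$ are marked, then
$uv\in\cl(S\cup S')$.
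\end{enumerate}
The face has at least two unknown edges, because a single one would belong to
$\cl(S)$. Let $P$ be the path which they form; if they form the whole face, remove
one $j$-edge to obtain $P$. Then $P$ contains an $i$-edge, and all $i$-edges of the
face outside $P$ are known. Call \emph{shortcut} an $i$-heavy pair of
non-consecutive vertices of $P$.

If there is no shortcut, let $P':=P$ and let $uv$ be any $i$-edge of $P$. Otherwise
let $P'$ be a shortest subpath of $P$ whose ends form a shortcut. It has at least
two edges, so it contains an $i$-edge $uv$ such that $u$ is not an end of $P'$. In
both cases let $Y$ be the set of vertices of $P'$ other than $u$ and $v$.

Let $y\in Y$. If $y$ is next to $u$ on $P$, then $uy$ is an unknown $j$-edge, and
is not $i$-heavy since the face was not discarded. If $y$ is not next to $u$, then
$uy$ is not $i$-heavy by the choice of $P'$. All pairs on the face are $i$-heavy or
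$i$-light, so (i) holds.

Suppose that $j$ and all vertices of $Y$ are marked. Then $S'$ contains every
$j$-edge, and every $i$-edge of $P'$ other than $uv$. If there is no shortcut, the
rest of the face joins $u$ to $v$ within $\cl(S\cup S')$. Otherwise at least one
end of $P'$ lies in $Y$, so the shortcut belongs to $S'$, and together with the
rest of $P'$ it joins $u$ to $v$. Both paths have length less than $L$, which
proves (ii).

We call $(j,Y)$ a \emph{certificate} of $(i,u)$, and we select one certificate for
each remaining face.

\smallskip\noindent\emph{Step 4: the gain.}
A face is determined by $i$, $j$ and $u$. The certificates of a given $(i,u)$
therefore have distinct colors $j$, and there are at most $D$ of them. Since there
are at least $\eta D^2n$ certificates, at least $\eta Dn/2$ pairs $(i,u)$ have
$\eta D/2$ certificates or more.

Fix such a pair. By (i), a vertex lies in the set $Y$ of fewer than $b'D$ of its
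certificates. As $b'D\ge1$, a greedy selection gives at least
\[
\frac{\eta D/2}{2Lb'D}=\varepsilon^{-L}
\]
certificates with pairwise disjoint sets $Y$. For these, the hypotheses of (ii) are
independent events, each of probability at least $\varepsilon^L$. So the $i$-edge
at $u$, which is unknown, lies in $\cl(S\cup S')$ with probability at least
$1-\exp(-1)>1/2$. An edge corresponds to at most two pairs $(i,u)$, and thus
\[
\E\big(|\cl(S\cup S')|-|\cl(S)|\big)\ge\tfrac18\,\eta Dn\,.
\]
Since $1/8>3/25$, this and \eqref{cost} contradict \eqref{gain}.
\end{proof}

\subsection{Averaging over jackets}

\begin{lemma}\label{average}
Let $D\ge D_0(\eta)$, let all jackets of $\cG$ be planar, and let the known edges
be given by Lemma \ref{seed}. For a uniform triple $T$ and a uniform color
$\ell\in T$,
\[
\E\,\delta_\ell(T)\le\Big(q+64\eta+\frac3D\Big)\frac n4\,.
\]
\end{lemma}
\begin{proof}
A given face belongs to $J_T$ with probability $6/(D(D-1))\le8/D^2$, so
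$\E\,e(T)\le32\eta n$. Define $z\in[0,2/3]$ by
$\E(n_1+n_2+n_3)=\frac32zn$. Lemma \ref{jacket} (ii) gives
$\E\,\delta_\ell(T)\le zn/4$, and it remains to bound $z$.

Let $u_x$ be the proportion of unknown edges among the $D$ edges at $x$, and let
$\bar u$ be the average of $u_x$ over the vertices. By Lemma \ref{jacket} (i),
\[
3\bar un=\E(n_1+2n_2+3n_3)=3zn+\E(n_3-n_1)\le3zn+64\eta n\,.
\]
Three colors drawn with replacement are distinct with probability at least $1-3/D$.
Hence $x$ meets an unknown edge of $J_T$ with probability at most $g(u_x)+3/D$,
where $g(u):=1-(1-u)^3$. On $[0,1]$ the function $g$ is concave, increasing and
$3$-Lipschitz. Therefore
\[
\tfrac32z\le g(\bar u)+\frac3D\le g(z)+64\eta+\frac3D\,.
\]
Now $\frac32z-g(z)=z\,(3-q-z)\,(z-q)$, and $z(3-q-z)\ge1$ for $z\in[q,2/3]$. We
conclude that $z\le q+64\eta+3/D$.
\end{proof}

\subsection{Growth exponent}

\begin{proposition}\label{limit}
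One has
\[
\lim_{d\to\infty}\frac{\beta_d}{d}=\frac{3-\sqrt3}{8}\,.
\]
The same holds if $H_d(n)$ is replaced by $\widetilde H_d(n)$ in \eqref{beta}.
\end{proposition}
\begin{proof}
The lower bound is Proposition \ref{lower}, so it suffices to bound
$\widetilde H_d(n)$ from above. Fix $\eta$ and $D\ge D_0(\eta)$. Let $\cG$ have
planar jackets, and let $S$ be the seed of Lemma \ref{seed}. For an ordering
$\ell_1,\dots,\ell_D$ of the colors and $3\le k\le D$, put
$\delta^{(k)}:=\delta_{\ell_k}(\{\ell_{k-2},\ell_{k-1},\ell_k\})$. Averaging over
all orderings and using Lemma \ref{average}, we find one for which
\[
\sum_{k=3}^D\delta^{(k)}\le\Big(\frac q4D+16\eta D+\frac34\Big)n\,.
\]
We describe $\cG$ by the following data.
\begin{enumerate}
\item The ordering and the numbers $\delta^{(k)}$. There are $2^{O(n)}$
possibilities.
\item The seed $S$. There are at most $2^{O(n)}n^{2\eta Dn}$ possibilities.
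\item The edges of $\cl(S)\setminus S$. Generate them one at a time, and record for
each of them, at one of its ends and under its color, the path which produces it.
This path is a word of length at most $L$, in which a letter is either a color or
the rank of a chord of $S$ at the current vertex. There are at most $D+LD^2$
letters, hence $2^{O(n)}$ possibilities in all. The order of generation need not be
recorded: one recovers $\cl(S)$ by repeatedly following any word whose edges have
all been recovered.
\item All edges of colors $\ell_1$ and $\ell_2$. There are at most
$n^n\le 2^{O(n)}n!$ possibilities.
\item For $k=3,\dots,D$ in turn, the unknown edges of color $\ell_k$. By Lemma
\ref{completion} there are at most $4^nn^{\delta^{(k)}}$ possibilities.
\end{enumerate}
Multiplying these numbers, we obtain
\[
\widetilde H_d(n)\le n!\;2^{O(n)}\,n^{\left((q/4+18\eta)D+3/4\right)n}\,.
\]
We let $n\to\infty$, then $D\to\infty$, and finally $\eta\to0$.
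\end{proof}

Let $\alpha_d\le\beta_d$ be defined as in \eqref{beta}, counting only the bipartite
graphs which represent $d$-manifolds. Chapuy and Perarnau expected the two
exponents to differ, and they proved that
$\alpha_d\le\frac16+\frac3{20}(d-3)$ for $d\ge5$ \cite[Theorem 1]{CP}.

\begin{corollary}
For $d=5$ and for all $d\ge7$, one has $\alpha_d<\beta_d$.
\end{corollary}
\begin{proof}
For $d=5$ we have $\alpha_5\le7/15<1/2=\beta_5$. For $d=7$, Proposition \ref{lower}
gives $\beta_7\ge\frac52-\sqrt3>0.767$, while $\alpha_7\le23/30<0.767$. The gap
between the two bounds increases with $d$, because $(3-\sqrt3)/8>3/20$.
\end{proof}

\section{Conclusion}

We have determined the growth exponent of colored graphs with planar jackets for
five and six colors, and to leading order when the number of colors is large. In
all these cases the exponent is achieved by graphs whose jackets are melonic. With
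at most six colors, each jacket can be made almost connected. With many colors, our
construction leaves a fraction $(1-q)^3$ of the vertices of a jacket in two-vertex
components, and section \ref{sec:upper} shows that no other construction avoids the
resulting loss. This is why the slope is $\big(1-(1-q)^3\big)/6$ and not $1/6$.

\medskip

Two questions remain. The first is the exact value of $\beta_d$ for each $d\ge6$;
the error term $o(d)$ in our upper bound is surely far from optimal. The second is
the conjecture of \cite{CP} that $\alpha_d$ tends to zero. By Proposition
\ref{lower}, the planarity of jackets alone cannot even give a sublinear bound on
$\alpha_d$, so any progress must use subgraphs with more than three colors.

\end{document}
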